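\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[round]{natbib}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\ZOOM}{\mathsf{ZOOM}}

\title{Audit Games Are Almost Always as Easy as Security Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auditor must decide what to inspect and how severely to punish. Audit games model this choice as a Stackelberg security game with a costly fine. The fine makes the problem non-convex, and algorithms that reach error $\epsilon$ in time polynomial in $\log(1/\epsilon)$ are known only in special cases. We give a general reduction from audit games to security games. It allows any inspection schedules and any sets of simultaneous attacks for which best responses can be computed. We prove that such audit games can be solved in smoothed time polynomial in $\log(1/\epsilon)$ if and only if the corresponding security games can be solved to error $\eta$ in time polynomial in $1/\eta$. Only the defender's payoffs are perturbed, and for a single attack it is enough to perturb the cost of punishment. We obtain smoothed polynomial algorithms for audit games with schedules, and with multiple attacks under a budget. We also show that no black-box reduction achieves this precision in the worst case. Our main tool extends the smoothed analysis of Beier and V\"ocking from discrete to continuous optimization.
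\end{abstract}

\section{Introduction}

Whether a rule deters anyone depends on the chance that a violation is found and on the penalty that follows. \citet{Becker68} argued that both are costly, so an enforcer should choose them together. A hospital that reviews accesses to patient records faces this choice: reviews take staff time, and harsh sanctions damage the workplace.

\citet{BCDPS13} turned the choice into a computational problem. Their \emph{audit game} is a Stackelberg security game \citep{Tambe11} in which the defender also sets a fine. For one inspection and one violation, they compute a strategy within $\epsilon$ of optimal in time polynomial in $\log(1/\epsilon)$. Their algorithm is tailored to that case, and they leave open three extensions: resources with schedules, an adversary who attacks several targets, and a defender with a budget.

One question lies behind all three. Security games come with a large supply of algorithms. Can these be reused once there is a fine, or must every model be solved again? We show that they can be reused for all but a small fraction of the defender's payoffs, and that a black-box reduction must make some such exception.

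\subsection{Our Model}

We let the defender choose audit probabilities from a polytope, and we let the adversary choose a set of targets from a given family. Each is accessed through a best-response oracle. The polytope can describe schedules, restricted auditors, or a budget on the expected cost of inspections. The family can describe one violation, several violations, or many employees who act independently. As in the original model, a single fine applies to every detected violation.

We measure running time by smoothed analysis \citep{ST04}. Some of the defender's payoffs are random, with densities bounded by $\phi$, and everything else is worst-case. This suits auditing, where a quantity such as the cost of a harsh policy is at best an estimate. Our algorithm is correct for every realization of the payoffs, and the adversary's response is always an exact best response. Only the running time is random.

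\subsection{Our Results}

Call an algorithm \emph{coarse} if it reaches error $\eta$ in time polynomial in $1/\eta$. This may be exponential in the number of correct bits. Our main result (Theorem~\ref{thm:main}) is an equivalence: a class of audit games can be solved in smoothed time polynomial in $\log(1/\epsilon)$ exactly when its security games have a coarse algorithm. Running times also depend polynomially on a conditioning parameter of the adversary's payoffs, defined in Section~\ref{sec:model}. We apply the method to the open extensions and then determine its limit.

\begin{itemize}
\item \emph{Schedules.} With a single attack, every system of schedules that has an efficient best response is solved in expected polynomial time. Only the cost of punishment needs to be random (Theorem~\ref{thm:single}).
\item \emph{Multiple attacks and budgets.} For any number of attacks against a defender with a budget, we give a coarse algorithm, and hence a smoothed polynomial one (Theorem~\ref{thm:multi}). Solving these games exactly is NP-hard even without a fine \citep{KCP11}. To our knowledge, both algorithms are new even in that case.
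\item \emph{The worst case.} Without randomness, every black-box reduction needs time exponential in the precision, already for three targets (Theorem~\ref{thm:lower}).
\end{itemize}

The reduction rests on a general statement about non-convex optimization (Theorem~\ref{thm:zoom}). That statement also gives smoothed polynomial algorithms for quadratic programs with a fixed number of non-convex directions, and for box-constrained quadratic programs of bounded treewidth.

\subsection{Related Work}

The closest work is by \citet{BCDPS15}, who allow several auditors, each restricted to a set of targets, against one attack. They achieve time polynomial in $\log(1/\epsilon)$ when the feasible audit probabilities are described by polynomially many extracted inequalities. Otherwise they search a grid of fines, at a cost proportional to $1/\epsilon$. Their guarantees hold in the worst case, while ours are smoothed but place no limit on the number of inequalities or attacks. \citet{DYZ26} and \citet{EF26} study auditing in other models, based on misreporting and on strategic classification.

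For security games with one attack, \citet{Xu16} proved that computing a Stackelberg equilibrium is equivalent to computing the defender's best response, building on the linear programs of \citet{CS06}. Theorem~\ref{thm:single} therefore applies to every downward-closed system of schedules whose security games are tractable. With several attacks, \citet{KCP11} compute Nash equilibria in polynomial time and show that optimal commitment is NP-hard.

\citet{BV06} proved that a binary linear optimization problem has polynomial smoothed complexity if and only if it has a randomized pseudopolynomial algorithm. \citet{RT09} strengthened this to expected running time, and \citet{DR14} used the connection for black-box reductions in mechanism design. We take from this work the idea of raising the precision until the answer is certified. Those proofs rely on a gap between the best and the second-best solution, which a continuous problem does not have. We replace the gap by a second difference of the optimal value.

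Shrinking a box around the optimum is standard in global optimization \citep{Neumaier04}, and our linear estimate of a product is due to \citet{McCormick76}. Among smoothed analyses of continuous problems, \citet{KN07} treat low-rank quasi-concave minimization over integral polytopes, and \citet{CC26} treat local methods under random quadratic perturbations.

\section{The Audit Game Model}\label{sec:model}

There are $n$ targets $t_1,\dots,t_n$, which we identify with their indices. The defender commits to audit probabilities $p\in P$ and a fine $x\in[0,X]$, where the cap $X\in[0,1]$ is part of the input. The set $P\subseteq[0,1]^n$ is a rational polytope. We assume that an audit can always be skipped, so $0\le p'\le p\in P$ implies $p'\in P$. We also assume that each target can be audited, so $P$ contains the unit vectors. With resources and schedules, $P$ is the convex hull of the indicator vectors of the sets that can be audited together. The adversary observes $(p,x)$ and attacks a set $A$ from a nonempty family $\cA$ of sets of targets.

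Following \citet{BCDPS13}, let $U^a$ and $U^u$ denote payoffs from an attack on an audited and an unaudited target, with subscript $A$ for the adversary and $D$ for the defender. Write
\[
u_i=U^u_A(t_i),\quad \Delta_i=U^u_A(t_i)-U^a_A(t_i),\quad b_i=U^u_D(t_i),\quad g_i=U^a_D(t_i)-U^u_D(t_i).
\]
Auditing target $i$ costs $c_i$, and the fine costs $ax$. The utilities of the adversary and the defender are, respectively,
\[
\sum_{i\in A}\big(u_i-p_i(x+\Delta_i)\big)
\qquad\text{and}\qquad
\sum_{i\in A}(b_i+g_ip_i)-c\cdot p-ax .
\]
We normalize so that $b_i\in[-1,1]$, $g_i,c_i,a\in[0,1]$ and $\Delta_i\in(0,1]$. The conditioning parameter is $\kappa=\lceil 1/\min_i\Delta_i\rceil$.

A \emph{security game} is an audit game with $X=0$. We say that there is a \emph{single attack} if $\cA$ consists of the singletons, possibly together with $\emptyset$. We call $\cA$ \emph{matroidal} if it consists of the bases, or of the independent sets, of a matroid. The original audit game has a single attack, $c=0$, $X=1$ and $\sum_ip_i\le1$. (Requiring equality changes nothing, since spare probability can go to a target that is not attacked.)

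\medskip\noindent\textbf{Equilibrium.}
A \emph{solution} is a triple $(A,p,x)$ in which $A$ is a best response to $(p,x)$. A strong Stackelberg equilibrium is a solution that maximizes the defender's utility. A solution is \emph{$\epsilon$-optimal} if it comes within an additive $\epsilon$ of this maximum. Notice that the set of solutions is compact and does not depend on the defender's payoffs.

\medskip\noindent\textbf{Inputs.}
Let $L\ge n$ bound the length of the non-random input and of each inequality in some description of $P$. The description itself may be exponentially long. A \emph{class} $\cC$ is a set of pairs $(P,\cA)$, each taken with all payoffs and caps. We always assume two polynomial-time oracles: one maximizes a linear function over $P$, and the other finds a member of $\cA$ of maximum weight for given rational weights.

We use the theorem of \citet{GLS88} that separation and linear optimization are polynomially equivalent for rational polytopes whose inequalities have a known bound on their length. It lets us solve linear programs that contain the constraints of $P$ and the best-response constraints of $\cA$. It also decomposes any $p\in P$ into a lottery over vertices.

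A \emph{coarse scheme} returns an $\eta$-optimal solution in time $\poly(L,\kappa,1/\eta)$. It may be randomized, provided that it never errs and meets this bound in expectation.

\medskip\noindent\textbf{Random payoffs.}
The payoffs designated as random are independent real numbers in their ranges above, each with an arbitrary density bounded by $\phi\ge1$. For example, each may be uniform on an interval of length $1/\phi$ chosen by an opponent. An algorithm can read such a number to any precision and pays for the bits that it reads. It runs in \emph{smoothed polynomial time} if it always returns an $\epsilon$-optimal solution and, for every $\delta>0$, stops within
\[
\poly\big(L,\kappa,\phi,1/\delta,\log(1/\epsilon)\big)
\]
steps with probability at least $1-\delta$. This is the form of guarantee used by \citet{BV06}. Throughout, $\epsilon\le1/2$.

\section{Computing an Audit Strategy}

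Fixing $x$ leaves a security game, so one can try a grid of fines. The error then falls only in proportion to the spacing, and each further bit doubles the work. Bisection fails too, because the defender's utility can have several local maxima in $x$ \citep{BCDPS13}. Moreover, with several attacks the game at a fixed $x$ is already NP-hard.

\subsection{High-Level Overview}

We maintain a box of width $r$ that contains an optimal solution, and we halve $r$ repeatedly. Two facts make this possible.

The first fact concerns the random payoffs. Suppose that a quantity, such as the fine, enters the objective with a random coefficient. The optimal value is a convex function of that coefficient, and the quantity itself is a slope of this function. Optimal values at three nearby coefficients therefore trap the quantity in an interval. The interval is usually short, since a convex function with bounded slopes can bend sharply at only a few places. To halve the box, we need these values to within $r^2$ divided by a polynomial.

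The second fact is that this accuracy is affordable. While $r$ is large, a coarse scheme provides it. Once $r$ is small, the box determines the attacked set, and the only non-linear terms left are the products $p_ix$. We cut the range of $x$ into $m$ pieces and linearize the products on each piece, with an error of order $r^2/m$. Here we must keep the best-response constraints exactly, because an arbitrarily small violation can change the attack.

\subsection{Algorithm and Main Result}

\begin{theorem}\label{thm:main}
For every class $\cC$, the following are equivalent.
\begin{enumerate}
\item[(a)] The security games in $\cC$ have a coarse scheme.
\item[(b)] The audit games in $\cC$ can be solved in smoothed polynomial time when $b$, $c$ and $a$ are random.
\end{enumerate}
If every family $\cA$ in $\cC$ is matroidal, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] The audit games in $\cC$ can be solved in smoothed polynomial time when $b$, $g$ and $a$ are random and $c$ is arbitrary (for instance, zero).
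\end{enumerate}
The algorithms in (b) and (c) use the coarse scheme and the two oracles as black boxes.
\end{theorem}

\noindent\textbf{Remark.} The parameter $\kappa$ disappears if the adversary's payoffs are perturbed as well. If each $\Delta_i$ is drawn with density at most $\phi$ and rounded up to finite precision, then $\kappa\le\lceil n\phi/\delta\rceil$ with probability at least $1-\delta$.

\medskip
For one attack, much less randomness is needed, and hypothesis (a) holds automatically.

\begin{theorem}\label{thm:single}
Suppose that there is a single attack, $c=0$, and only $a$ is random. For every $P$ with an optimization oracle, an $\epsilon$-optimal solution can be found in expected time $\phi\cdot\poly(L,\kappa,\log(1/\epsilon))$.
\end{theorem}

This covers the restricted auditors of \citet{BCDPS15} however their sets of targets overlap, since there the oracle is weighted bipartite matching.

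For several attacks, partition the targets into groups, and give each group $G$ a quota $\ell_G\in\{1,\dots,|G|\}$. In a \emph{quota game}, the adversary attacks exactly $\ell_G$ targets in every group or, in a second version, at most $\ell_G$. One may think of a separate employee behind each group. The defender has a budget:
\[
P=\{p\in[0,1]^n: w\cdot p\le W\},\qquad 0\le w_i\le W .
\]
One group and $w=(1,\dots,1)$ give the setting of \citet{KCP11}, with resources that may stay idle.

\begin{theorem}\label{thm:multi}
Quota security games have a deterministic coarse scheme. Consequently, quota audit games can be solved in smoothed polynomial time when $b$, $g$ and $a$ are random.
\end{theorem}

Randomness cannot be removed from Theorem~\ref{thm:single}, and the dependence on $\phi$ cannot be made polylogarithmic.

\begin{theorem}\label{thm:lower}
For arbitrarily small $\epsilon$ there is a family of audit games with three targets, a single attack, $c=0$, $\kappa=2$ and $L=O(\log(1/\epsilon))$, with the following property. Any algorithm that accesses $P$ only through linear optimization and an exact solver for security games needs $(1/\epsilon)^{\Omega(1)}$ steps to find an $\epsilon$-optimal solution with probability $1/2$. This holds for every $a\in[0,\epsilon]$.
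\end{theorem}

Theorems~\ref{thm:multi} and~\ref{thm:lower} are proved in Appendix~\ref{app:missing}.

We describe the algorithm for an abstract problem. Let $\cS$ be a nonempty compact set. Let $f:\cS\to\mathbb R$ and $\psi:\cS\to[0,1]^N$ be continuous, and call the coordinates of $\psi$ \emph{features}. For $\theta\in\mathbb R^N$ define
\[
F_\theta(\sigma)=f(\sigma)+\theta\cdot\psi(\sigma),\qquad H(\theta)=\max_{\sigma\in\cS}F_\theta(\sigma).
\]
We wish to maximize $F_\theta$ for a random $\theta$ in a given product $\Theta$ of closed rational intervals. The coordinates of $\theta$ are independent, with densities at most $\phi$. Let $L\ge N$ be the size of the rest of the instance. A \emph{box of width $r$} is a product of subintervals of $[0,1]$ of length at most $r$.

A \emph{local scheme} $\LOCAL(\theta',B,\eta)$ receives a rational $\theta'\in\Theta$, a rational box $B$ of width $r\le 1$ that meets $\psi(\cS)$, and a tolerance $\eta\le r^2$. It returns some $\sigma\in\cS$, along with rational values $f(\sigma)$ and $\psi(\sigma)$, such that
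\[
F_{\theta'}(\sigma)\ge F_{\theta'}(\tau)-\eta\qquad\text{for all $\tau\in\cS$ with $\psi(\tau)\in B$.}
\]
We do not require $\psi(\sigma)\in B$. The time must be polynomial in $L$, the length of the arguments, and $r^2/\eta$. Errorless randomization is allowed, as for coarse schemes.

\begin{theorem}\label{thm:zoom}
Given a local scheme, Algorithm~\ref{alg:zoom} always returns $\sigma\in\cS$ with $F_\theta(\sigma)\ge H(\theta)-\epsilon$. For every $\delta>0$, it stops within $\poly(L,\phi,1/\delta,\log(1/\epsilon))$ steps with probability at least $1-\delta$. If the local scheme is deterministic and its time is at most $r^2/\eta$ times a polynomial in $L$ and the length of its arguments, then the expected time is $\phi\cdot\poly(L,\log(1/\epsilon))$.
\end{theorem}

\begin{algorithm}[t]
\DontPrintSemicolon
$B\leftarrow[0,1]^N$; $r\leftarrow1$; $M\leftarrow1$\;
\While{true}{
 $s\leftarrow r/M$; $\eta\leftarrow rs/96$\;
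 Read a rational $\tilde\theta\in\Theta$ with $\|\tilde\theta-\theta\|_1\le\eta$\;
 $\sigma\leftarrow\LOCAL(\tilde\theta,B,\eta)$; $v\leftarrow F_{\tilde\theta}(\sigma)$\;
 \lIf{$3\eta\le\epsilon$}{\Return $\sigma$}
 \If{$\tilde\theta\pm se_j\in\Theta$ for all $j$}{
  \For{$j\leftarrow1$ \KwTo $N$}{
   $v_j^\pm\leftarrow F_{\tilde\theta\pm se_j}\big(\LOCAL(\tilde\theta\pm se_j,B,\eta)\big)$\;
   $I_j\leftarrow\big[(v-v_j^--3\eta)/s,\ (v_j^+-v+3\eta)/s\big]$\;
  }
 }
 \eIf{the intervals $I_j$ were computed in this iteration and all have length at most $r/4$}{
  Round the endpoints of each $I_j$ outward to multiples of $r/8$\;
  $B\leftarrow[0,1]^N\cap\prod_jI_j$; $r\leftarrow r/2$; $M\leftarrow1$\;
 }{$M\leftarrow2M$\;}
}
\caption{$\ZOOM(\epsilon)$}\label{alg:zoom}
\end{algorithm}

The algorithm does not need to know $\phi$ or $\delta$.

\subsection{Analysis}

We first analyze $\ZOOM$ and then build local schemes for audit games. For $s>0$, define the second difference
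\[
D_j(s)=H(\theta+se_j)+H(\theta-se_j)-2H(\theta).
\]

\begin{lemma}\label{lem:second}
$D_j(s)\ge0$ and $\mathbb E[D_j(s)]\le\phi s^2$.
\end{lemma}

\begin{proof}
Fix all coordinates except $\theta_j=t$, and write $G(t)$ for the value of $H$. This is a maximum of affine functions with slopes in $[0,1]$. So $G$ is convex, and its right derivative $G'$ is nondecreasing with values in $[0,1]$. We have
\[
G(t+s)+G(t-s)-2G(t)=\int_0^s\big(G'(t+y)-G'(t+y-s)\big)\,dy\ge0 .
\]
For each $y$, the integral of the integrand over $t\in\mathbb R$ is $s\,(G'(+\infty)-G'(-\infty))\le s$. Hence the left side has integral at most $s^2$ over $t$. The density of $t$ is at most $\phi$, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:trap}
Fix a maximizer $\sigma^*$ of $F_\theta$. In every iteration, $B$ has width $r$ and contains $\psi(\sigma^*)$, and $F_\theta(\sigma)\ge H(\theta)-3\eta$. Whenever $I_j$ is computed, its length before rounding is at most $D_j(s)/s+r/8$.
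\end{lemma}

\begin{proof}
The claims about $B$ hold initially. Assume that they hold at the start of an iteration, and write $H=H(\theta)$ and $\psi^*=\psi(\sigma^*)$. Replacing $\theta$ by $\tilde\theta$ changes every objective value by at most $\eta$. Comparing the output of each call with $\sigma^*$ from below and with the global maximum from above gives
\[
H-2\eta\le v\le H+\eta,\qquad
H\pm s\psi^*_j-2\eta\le v_j^\pm\le H(\theta\pm se_j)+\eta .
\]
In particular $F_\theta(\sigma)\ge v-\eta\ge H-3\eta$. The lower bounds on $v^\pm_j$ and the upper bound on $v$ give
\[
v-v_j^--3\eta\le s\psi_j^*\le v_j^+-v+3\eta,
\]
so $\psi^*_j\in I_j$. A new box therefore contains $\psi^*$, and its width is at most $r/4+2\cdot r/8=r/2$. The remaining bounds show that $I_j$ has length
\[
\frac{v_j^++v_j^--2v+6\eta}{s}\le\frac{D_j(s)+12\eta}{s}=\frac{D_j(s)}{s}+\frac r8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zoom}]
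The algorithm stops as soon as $3\eta=r^2/(32M)\le\epsilon$, and Lemma~\ref{lem:trap} shows that its output is then correct. Thus $r$ and $M$ each take at most $\Lambda=\lceil\log_2(1/\epsilon)\rceil+1$ values, and no pair $(r,M)$ occurs twice. Because the boxes are rounded, all arguments of $\LOCAL$ have length $\poly(L,\Lambda)$. An iteration makes at most $2N+1$ calls, each with $r^2/\eta=96M$.

For fixed $r$ and $M$, let $E(r,M)$ be the event that, for some $j$, either $\theta_j$ is within $2s$ of an endpoint of its range or $D_j(s)>rs/8$. This event depends only on $\theta$, and not on the history of the algorithm. By Lemma~\ref{lem:second} and Markov's inequality,
\[
\Pr[E(r,M)]\le N\Big(4\phi s+\frac{8\phi s}{r}\Big)\le\frac{12N\phi}{M}.
\]
Outside $E(r,M)$, all points $\tilde\theta\pm se_j$ lie in $\Theta$, and by Lemma~\ref{lem:trap} all $I_j$ have length at most $r/4$. So iteration $(r,2M)$ is reached only if $E(r,M)$ occurs.

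Let $M^*$ be the least power of two with $M^*\ge24N\phi\Lambda/\delta$. With probability at least $1-\delta/2$, none of the events $E(r,M^*)$ occurs, and $M$ never exceeds $M^*$. This proves the tail bound for a deterministic local scheme. For a randomized one, we also apply Markov's inequality to the total time of the calls, at a cost of $\delta/2$ in probability.

Under the last hypothesis of the theorem, iteration $(r,M)$ costs $M\cdot\poly(L,\Lambda)$ and is reached with probability at most $24N\phi/M$. Summing over the at most $\Lambda^2$ pairs gives the expected time.
\end{proof}

We now turn to audit games. In the next two lemmas all payoffs are rational. We will use the fact that the coefficient of each $p_i$, and of $x$, in the defender's utility lies in $[-1,1]$. The first lemma handles large boxes.

\begin{lemma}\label{lem:coarse}
An $\eta$-optimal solution of an audit game can be found by solving $O(n\kappa/\eta)$ security games over the same $P$ and $\cA$, each to error $\eta/2$ and each with conditioning parameter at most $2\kappa$.
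\end{lemma}

\begin{proof}
Let $m=\lceil2(n\kappa+1)/\eta\rceil$. For each $x\in\{0,X/m,\dots,X\}$, solve the security game with $\Delta_i$ replaced by $x+\Delta_i$, halving the adversary's payoffs to restore the normalization. Return the best result after subtracting $ax$.

Let $(A,p^*,x^*)$ be optimal, let $x$ be the least grid point with $x\ge x^*$, and put $p_i=p_i^*(x^*+\Delta_i)/(x+\Delta_i)$. Then $0\le p_i^*-p_i\le\kappa/m$, so $p\in P$. All of the adversary's utilities are unchanged. Thus $(A,p,x)$ is a solution, and it loses at most $(n\kappa+1)/m\le\eta/2$.
\end{proof}

The second lemma handles small boxes. Given $A\in\cA$, a vector $\pi\ge0$, a number $\rho>0$ and an interval $I\subseteq[0,X]$ of length at most $\rho$, call a solution $(A,p,x)$ \emph{enclosed} if $x\in I$ and $\pi_i-\rho\le p_i\le\pi_i$ for all $i$.

\begin{lemma}\label{lem:linear}
Let $\rho\le1/(2n\kappa^2)$ and let $m\ge1$ be an integer. There is a procedure that solves $m$ linear programs and returns either a solution or nothing. If some solution is enclosed, it returns a solution whose utility is at least that of every enclosed solution, minus $6n^2\kappa^2\rho^2/m$.
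\end{lemma}

\begin{proof}
Cut $I$ into $m$ intervals of length $h\le\rho/m$. Consider one of them, $[y-h,y]$. Write $x=y-t$ and $z_i=y+\Delta_i\in[1/\kappa,2]$. The expected penalty at target $i$ is $p_iz_i-p_it$. We replace it by the linear expression $q_i=p_iz_i-\pi_it$ and solve
\[
\begin{array}{ll}
\displaystyle\max_{p,t} & \sum_{i\in A}(b_i+g_ip_i)-c\cdot p-a(y-t)\\[3pt]
\text{subject to} & \forall A'\in\cA.\ \ \sum_{i\in A}(u_i-q_i)\ge\sum_{i\in A'}(u_i-q_i),\\[3pt]
& \forall i.\ \ q_i\ge0,\quad \pi_i-2\rho\le p_i\le\pi_i,\\[3pt]
& p\in P,\quad 0\le t\le h.
\end{array}
\]

\emph{From the program to a solution.} Given a feasible $(p,t)$, set $\hat p_i=q_i/(z_i-t)\ge0$. Since $z_i-t\ge1/\kappa$,
\[
p_i-\hat p_i=\frac{(\pi_i-p_i)\,t}{z_i-t}\in[0,\,2\kappa\rho h].
\]
Hence $\hat p\in P$. Under $(\hat p,y-t)$ the expected penalties are exactly the $q_i$, so $(A,\hat p,y-t)$ is a solution. Its utility is at least the objective value at $(p,t)$, minus $2n\kappa\rho h$.

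\emph{From an enclosed solution to the program.} Let $(A,p^*,y-t^*)$ be enclosed, with $0\le t^*\le h$. We keep its penalties $q_i=p_i^*(z_i-t^*)$ and raise the fine slightly. Set
\[
\lambda=2n\kappa\rho\le1,\qquad t=(1-\lambda)t^*,\qquad p_i=\frac{q_i+\pi_it}{z_i}\ge0 .
\]
The best-response constraints hold because $q$ is unchanged. From $p_i^*\le\pi_i$ and $t\le t^*$ we get $p_i\le\pi_i$. Next,
\begin{equation}\label{eq:shift}
p_i-p_i^*=\frac{t^*}{z_i}\Big((1-\lambda)(\pi_i-p_i^*)-\lambda p_i^*\Big).
\end{equation}
Let $\mu=\lambda t^*/2\in[0,1]$. The right side of \eqref{eq:shift} is at most $\kappa\rho t^*-\lambda t^*p_i^*/2=\mu/n-\mu p_i^*$. Therefore
\[
p\le(1-\mu)\,p^*+\mu\,(1/n,\dots,1/n).
\]
The last vector is the average of the unit vectors, so $p\in P$. Equation \eqref{eq:shift} also gives
\[
|p_i-p_i^*|\le\kappa h\lambda=2n\kappa^2\rho h\le\rho,
\]
so $p_i\ge\pi_i-2\rho$. Thus $(p,t)$ is feasible. Its objective value is below the utility of the enclosed solution by at most $2n^2\kappa^2\rho h+\lambda h\le4n^2\kappa^2\rho h$.

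We return the best solution obtained from the optima of the feasible programs. The two losses add up to at most $6n^2\kappa^2\rho h$.
\end{proof}

We can now prove the main results. We apply Theorem~\ref{thm:zoom} with $\cS$ the set of solutions, counting $\kappa$ as part of the input size, as if it were written in unary. We will twice use the following identity. If $q_j=p_j(x+\Delta_j)$ and $\bar q_j=\bar p_j(\bar x+\Delta_j)$, then
\begin{equation}\label{eq:ref}
p_j-\bar p_j=\frac{q_j-\bar q_j+p_j(\bar x-x)}{\bar x+\Delta_j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(a) implies (b).} Take the features $(\mathbf 1_A,p,x)$, the coefficients $\theta=(b,-c,-a)$, and $f=\sum_{i\in A}g_ip_i$. Then $F_\theta$ is the defender's utility. Let $\Theta$ be given by the ranges of the payoffs. We need a local scheme. Put $r_0=1/(16n\kappa^3)$.

If $r>r_0$, ignore the box and use Lemma~\ref{lem:coarse} with the coarse scheme. The time is polynomial in $r^2/\eta$, because $1/\eta\le(r^2/\eta)/r_0^2$.

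If $r\le r_0$, no side of the box contains both $0$ and $1$, so the box determines $A$. Use Lemma~\ref{lem:linear} with $\rho=r$, with $\pi$ the upper corner of the box in the coordinates $p$, and with $I$ the part of its $x$-side that lies in $[0,X]$. Every solution with features in the box is enclosed, so $m=\lceil6n^2\kappa^2\rho^2/\eta\rceil$ suffices.

\smallskip
\emph{(a) implies (c).} Take the features $(\mathbf 1_A,(p_i\mathbf 1_A(i))_i,x)$, the coefficients $\theta=(b,g,-a)$, and $f=-c\cdot p$. The case $r>r_0$ is unchanged. If $r\le r_0$, the box again determines $A$, but it does not constrain $p_j$ for $j\notin A$.

Recall the exchange criterion for matroids \citep{Murota03}: a member of a matroidal family has maximum weight if and only if it cannot be improved within the family by adding one element, deleting one, or swapping one for another. Write $q_i=p_i(x+\Delta_i)$, and let $q_A$ be the restriction of $q$ to $A$. For $j\notin A$, define $Q_j(q_A)$ as the maximum of
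\[
0,\qquad u_j\ \text{ if }A+j\in\cA,\qquad u_j-u_i+q_i\ \text{ for each $i\in A$ with }A-i+j\in\cA .
\]
Membership in $\cA$ can be tested by giving the oracle weights $\pm1$. By the criterion, $A$ is a best response exactly when $q_j\ge Q_j(q_A)$ for all $j\notin A$, and $q_i\le u_i$ for all $i\in A$ with $A-i\in\cA$. So in any solution we may lower each $p_j$ with $j\notin A$ until $q_j=Q_j(q_A)$. The result is a solution with the same features and, since $c\ge0$, no smaller utility. It suffices to compete with these lowered solutions.

Let $\bar x$ and $(\bar p_i)_{i\in A}$ be the lower endpoints of the corresponding sides of the box. Put $\bar q_i=\bar p_i(\bar x+\Delta_i)$ for $i\in A$. For $j\notin A$, put $\bar q_j=Q_j(\bar q_A)$ and $\bar p_j=\bar q_j/(\bar x+\Delta_j)$. A lowered solution with features in the box satisfies $|q_i-\bar q_i|\le3r$ on $A$. By the form of $Q_j$, the same bound holds off $A$. Then \eqref{eq:ref} gives $|p_j-\bar p_j|\le4\kappa r$ for every $j$. These solutions are therefore enclosed for
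\begin{equation}\label{eq:enclose}
\pi_j=\bar p_j+4\kappa r,\qquad \rho=8\kappa r\le1/(2n\kappa^2).
\end{equation}
Lemma~\ref{lem:linear} applies, with $I$ as before and $m=\lceil6n^2\kappa^2\rho^2/\eta\rceil=O(n^2\kappa^4r^2/\eta)$.

\smallskip
\emph{(b) or (c) implies (a).} Take a security game and $\eta\le1$. Draw $a$ uniformly from $[0,1]$; it has no effect, since $X=0$. Replace each of the other $2n$ payoffs that are to be random by a uniform sample from an interval of length $\eta/(8n)$ that contains it and lies in its range. Bits are sampled as they are needed. The set of solutions is unchanged, and each utility moves by at most $\eta/4$. So an $\eta/2$-optimal solution of the new game is $\eta$-optimal in the original one. Run the smoothed algorithm for the time that corresponds to $\phi=8n/\eta$ and $\delta=1/2$, and restart with fresh samples if it does not stop. This is a coarse scheme.
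\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $x$ as the only feature, with $\theta=-a$, and let $f$ be the rest of the defender's utility. A security game with a single attack is solved exactly by one linear program for each $A\in\cA$. So for $r>r_0$, Lemma~\ref{lem:coarse} gives a local scheme that solves $(r^2/\eta)\cdot\poly(n,\kappa)$ linear programs.

For $r\le r_0$, we show that $x$ alone locates the audit probabilities. Define
\[
V(x)=\min_{p\in P}\max_{A\in\cA}\sum_{i\in A}\big(u_i-p_i(x+\Delta_i)\big),\qquad
p_j(x)=\frac{\max\{0,\,u_j-V(x)\}}{x+\Delta_j}.
\]
The function $V$ is $1$-Lipschitz, and one linear program evaluates it. Any minimizer in its definition dominates $p(x)$, so $p(x)\in P$. Under $(p(x),x)$, attacking $j$ yields $\min\{u_j,V(x)\}$, and no member of $\cA$ yields more than $V(x)$.

If $(\{i\},p,x)$ is a solution, then $u_i-p_i(x+\Delta_i)\ge V(x)$. Hence $u_i\ge V(x)$ and $p_i\le p_i(x)$, and so $(\{i\},p(x),x)$ is a solution that is at least as good. If $(\emptyset,p,x)$ is a solution, then $V(x)=0$, and $(\emptyset,p(x),x)$ is a solution with the same utility. Thus it suffices to compete with solutions of the form $(A,p(x),x)$.

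Let $\bar x$ be the lower endpoint of the box, and let $\bar p=p(\bar x)$. For $x\in[0,X]$ in the box, \eqref{eq:ref} and the Lipschitz bound give $|p_j(x)-\bar p_j|\le2\kappa r$. Apply Lemma~\ref{lem:linear} with the parameters \eqref{eq:enclose} to each of the at most $n+1$ sets $A$, and keep the best result. This again takes $(r^2/\eta)\cdot\poly(n,\kappa)$ linear programs. The last part of Theorem~\ref{thm:zoom} completes the proof.
\end{proof}

\section{Discussion}

Once the defender's payoffs are slightly uncertain, adding a fine does not change which security games are tractable. To solve a new audit model to high precision, it is enough to supply the two best-response oracles and a coarse scheme for the game without a fine. The argument uses little about auditing, and Appendix~\ref{app:qp} applies it to two classical non-convex problems.

The results have limits. They assume that audits can be skipped, and their running time depends on $\kappa$. The polytopes in Theorem~\ref{thm:lower} are general ones, so that theorem does not by itself say anything about a particular system of schedules. We also do not treat target-specific fines \citep{BCDPS15}, or a population of adversary types who share targets, for which optimal commitment is strongly NP-hard even without a fine \citep{LCK16}. Theorem~\ref{thm:zoom} reduces the smoothed complexity of each such model to a concrete question: can it be solved, inside a box of width $r$, to within a small fraction of $r^2$?

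\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Quota families are matroidal, and sorting implements both oracles. So the second claim follows from the first by Theorem~\ref{thm:main}. Let $X=0$, let $h=1/\lceil2n/\eta\rceil$, and let $\Gamma=\{0,h,2h,\dots,1\}$.

A set $A$ is a best response if and only if every group $G$ has a threshold $v$ with the following two properties.
\begin{enumerate}
\item[(i)] $u_i-p_i\Delta_i\ge v$ for $i\in G\cap A$, and $u_j-p_j\Delta_j\le v$ for $j\in G\setminus A$.
\item[(ii)] In the exact version, $|G\cap A|=\ell_G$. In the other version, $v\ge0$ and $|G\cap A|\le\ell_G$, with equality in the latter if $v>0$.
\end{enumerate}
For necessity, take the least utility of an attacked target in $G$ when the quota is filled, and take $0$ otherwise.

Let $(A,p^*,0)$ be optimal, and let $v^*$ be this threshold for $G$. Define the candidate thresholds
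\[
T_G=\{0\}\cup\{u_i-\gamma\Delta_i: i\in G,\ \gamma\in\Gamma\}.
\]
Let $v$ be the least candidate with $v\ge v^*$. It exists because $v^*=0$ or $v^*\le u_i$ for some $i\in G$. Also $v=0$ if $v^*=0$, so (ii) still holds. For $i\in G\cap A$, round $p_i^*$ down to $p_i\in\Gamma$. Then $u_i-p_i\Delta_i$ is a candidate that is at least $v^*$, and so it is at least $v$. For $j\in G\setminus A$, set $p_j=\max\{0,u_j-v\}/\Delta_j\le p_j^*$. Now (i) holds too. Doing this in every group gives a solution with $p\le p^*$. It loses at most $h$ at each attacked target and nothing at the others.

It remains to search over solutions of this form. Given a threshold $v\in T_G$, a target $i\in G$ has the following options.
\begin{itemize}
\item It is attacked, and $p_i\in\Gamma$ satisfies $u_i-p_i\Delta_i\ge v$. It contributes $b_i+(g_i-c_i)p_i$.
\item It is not attacked, and $p_i=\max\{0,u_i-v\}/\Delta_i$, provided this is at most $1$. It contributes $-c_ip_i$.
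\end{itemize}
Round each contribution down to a multiple of $h$. Sums of contributions then take $O(n/h)$ values. For each $G$ and $v$, a dynamic program over the targets of $G$ finds the least cost $\sum_{i\in G}w_ip_i$ for every rounded sum and every number of attacks. Keep the numbers allowed by (ii), and minimize over $v$. A second dynamic program over the groups finds the least total cost of each rounded sum. Return a choice that has the largest rounded sum among those of cost at most $W$. It is a solution by (i) and (ii), and it loses at most $2nh\le\eta$. The time is $\poly(L,1/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cA$ be the three singletons, let $X=1$ and $c=0$, and set
\[
u=(1,\tfrac12,\tfrac{21}{20}),\qquad\Delta=(1,\tfrac12,1),\qquad b=(0,-1,-1),\qquad g=(1,\tfrac12,\tfrac12).
\]
An attack on target 2 or 3 gives the defender at most $-1/2$. An attack on target 1 gives $p_1-ax$. Write $p_1=\frac9{10}-d$. Target 1 is a best response exactly when
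\begin{equation}\label{eq:deter}
p_2\ge\gamma_2(x)-d\,\frac{x+1}{x+1/2}\quad\text{and}\quad p_3\ge\gamma_3(x)-d,
\end{equation}
where
\[
\gamma_2(x)=\frac9{10}-\frac1{20(x+1/2)},\qquad\gamma_3(x)=\frac9{10}+\frac1{20(x+1)} .
\]
Both of these lie in $[0,1]$.

Let $J$ be a large integer, $m=3J+1$ and $\epsilon=1/(2000m^2)$. For $k=0,\dots,m$ and $\xi=k/m$, let $C_k$ be the inequality
\[
(\xi+\tfrac12)^2\,(p_2-\tfrac9{10})+(\xi+1)^2\,(p_3-\tfrac9{10})\le\tfrac1{40}\big(1-m^{-2}\big).
\]
Let $P_0$ be the part of $[0,1]^3$ that satisfies every $C_k$. For $j=1,\dots,J$, define $P_j$ in the same way but without the \emph{block} $C_{3j-1},C_{3j},C_{3j+1}$. All these polytopes are downward closed. They contain the unit vectors because $(\xi+1)^2\le4(\xi+\frac12)^2$. Each inequality has length $O(\log m)$.

By partial fractions, at $(p_2,p_3)=(\gamma_2(x),\gamma_3(x))$ the left side of $C_k$ minus its right side equals
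\begin{equation}\label{eq:excess}
\frac1{40}\left(\frac1{m^2}-\frac{(x-\xi)^2}{(x+1/2)(x+1)}\right).
\end{equation}
The denominator $(x+1/2)(x+1)$ lies in $[1/2,3]$.

For any $x$, choose $k$ with $|x-\xi|\le1/(2m)$. Then \eqref{eq:excess} is at least $1/(80m^2)$. So a point of $P_0$ that satisfies \eqref{eq:deter} must have $d>0$. For such $d$, \eqref{eq:deter} lets the left side of $C_k$ drop by at most $(2\cdot\frac94+4)d$, and hence $d\ge1/(680m^2)$. Every solution with $p\in P_0$ therefore has utility at most $\frac9{10}-1/(680m^2)$.

In $P_j$, take $x=3j/m$. Every remaining inequality has $|x-\xi|\ge2/m$, which makes \eqref{eq:excess} negative. So $p=(\frac9{10},\gamma_2(x),\gamma_3(x))$ lies in $P_j$ and gives utility at least $\frac9{10}-\epsilon$. Since $2\epsilon<1/(680m^2)$, every $\epsilon$-optimal solution over $P_j$ has $p\notin P_0$.

Consider the separation oracle that returns the first violated inequality in a fixed order. Implement linear optimization and the security game solver on top of it, by the ellipsoid method. An algorithm that takes $T$ steps then makes at most $Q=\poly(T,\log m)$ separation queries. Fix its random bits and run it on $P_0$ for at most $T$ steps. The run on $P_j$ is identical unless one of the returned inequalities belongs to block $j$, and this happens for at most $Q$ values of $j$. An output outside $P_0$ lies in at most one $P_j$, because the blocks are disjoint. So for a uniformly random $j$, the algorithm succeeds with probability at most $(Q+1)/J$. Success probability $1/2$ on every $P_j$ forces $T=m^{\Omega(1)}=(1/\epsilon)^{\Omega(1)}$.
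\end{proof}

\section{Quadratic Programs}\label{app:qp}

The first problem below is NP-hard in the worst case already for $k=1$ \citep{PV91}, and its local scheme adapts the approximation algorithm of \citet{Vavasis92}. The second can be solved in the worst case when its graph is a forest \citep{DK26}.

\begin{corollary}
Fix $k$. Let $\theta\in[-1,1]^N$ have independent coordinates with densities at most $\phi$. For rational data, each of the following can be maximized to additive error $\epsilon$ in time $\poly(L,\phi,1/\delta,\log(1/\epsilon))$ with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] $\sum_{i=1}^k(v_i\cdot z)^2-z^\top Rz+\theta\cdot z$ over a nonempty polytope in $[0,1]^N$ given by linear inequalities, where $\|v_i\|_1\le1$ and $R$ is positive semidefinite.
\item[(ii)] $z^\top Qz+\theta\cdot z$ over $[0,1]^N$, where $|Q_{ij}|\le1$ and the graph of the nonzero entries of $Q$ has treewidth at most $k$.
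\end{enumerate}
\end{corollary}

\begin{proof}
We take $\psi(z)=z$ and give local schemes. Let $B$ be a box of width $r$.

(i) On $B$, each $v_i\cdot z$ ranges over an interval of length at most $r$. Place $m+1$ equally spaced points in each of these intervals. For every choice $(y_1,\dots,y_k)$ of points, replace $(v_i\cdot z)^2$ by its tangent $2y_i(v_i\cdot z)-y_i^2$. Maximize the resulting concave quadratic over the feasible part of $B$, which can be done exactly in polynomial time \citep{KTK80}, and keep the best result. The tangents never overestimate, and at any $z\in B$ some choice underestimates by at most $kr^2/m^2$.

(ii) Place $m+1$ equally spaced points, including the endpoints, on each side of $B$. Maximize over this grid by dynamic programming on a tree decomposition. Let $z^*$ maximize the objective over $B$, and round it to a nearest grid point $z^*+d$. A coordinate moves only if it is interior to its side, and there the partial derivative at $z^*$ vanishes. So the loss is $|d^\top Qd|\le N^2r^2/m^2$.

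In both cases, a value of $m$ polynomial in $N$ and $r^2/\eta$ gives error at most $\eta$, and Theorem~\ref{thm:zoom} applies.
\end{proof}

\end{document}
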